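\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\init}{\mathit{init}}
\newcommand{\Tick}{\textsc{Tick}}
\newcommand{\Sweep}{\textsc{Sweep}}

\title{A Short Proof of the Termination Bound\\ for Insertion Channel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
An \emph{insertion channel machine} is a finite automaton with fifo
channels from which it may read messages that were never written, and
which it can test for emptiness or for the absence of a message. Bouyer,
Markey, Ouaknine, Schnoebelen, and Worrell proved that
\emph{termination} of such machines is primitive recursive, though not
elementary, and that it lies in $(k+1)$-EXPSPACE for $k$ channels. We
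replace their density argument by a short pigeonhole induction. The new
proof also saves two exponentials: it gives $(k-1)$-EXPSPACE, which we
show to be optimal.
\end{abstract}

\section{Introduction}

Decidability proofs for infinite-state systems often rest on a
well-quasi order, and such proofs tend to come with enormous complexity
bounds. Sometimes this is unavoidable. For machines whose fifo channels
may lose messages, reachability and termination are
decidable~\cite{AJ93,Fin94}, but neither is primitive
recursive~\cite{Sch02}.

The opposite fault, in which channels gain messages, is of little
interest on its own, since every read is then always
possible~\cite{CFP96}. Matters change when the machine can also test its
channels, a model that arose in work on Metric Temporal
Logic~\cite{OW05,OW06}. Reachability is then again not primitive
recursive. Termination, however, is much easier: Bouyer, Markey,
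Ouaknine, Schnoebelen, and Worrell~\cite{BMOSW08} showed that it is
non-elementary but primitive recursive. Their central theorem places it
in $(k+1)$-EXPSPACE for machines with $k$ channels.

Their proof takes a long run and builds up, one channel at a time, a set
of channels that are simultaneously short at a certain fraction of the
positions. Each round uses a density lemma to find many short cycles,
selects the most common set of tests among these cycles, and uses the
density lemma again to find many pairs of nearby cycles with those
tests. Both the channel bounds and the shrinking fraction have to be
carried from round to round.

We show that this bookkeeping can be dropped. Call a channel
\emph{active} in a segment of a run if some message is both written to
it and tested on it there. We bound the length of a segment, in a
terminating machine, by induction on its number of active channels. A
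channel can only be long if it was recently inactive for a long time,
and for an active channel of the segment the induction hypothesis
forbids this. So after a brief initial phase \emph{all} the active
channels are short at \emph{every} position, and the pigeonhole
principle finishes the proof.

This argument occupies Section~\ref{sec:upper}, which depends only on
the definitions. It yields membership in $(k-1)$-EXPSPACE, and in PSPACE
for one channel. Section~\ref{sec:lower} proves the non-elementary lower
bound, so that both halves of the result of~\cite{BMOSW08} are covered,
in a form that matches the new upper bound. The only outside results we
use are Savitch's theorem and the space hierarchy theorem
(see~\cite{HU79}).

\section{Termination under Insertion Errors: Earlier Work}

The closest work is~\cite{BMOSW08}, and we take two ideas from its upper
bound. The first is its pumping lemma, which is essentially our
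Lemma~\ref{lem:loop}; we supply a proof. The second is that writing a
message and later finding it absent forces the channel to have been
flushed in between. Lemma~\ref{lem:long} exploits this in contrapositive
form. Our contribution is the induction that connects the two.

The journal version~\cite{BMOSW12} extends primitive recursiveness to
the invariance problem for predicates closed under message losses. We do
not treat that extension, and our comparisons refer to the conference
version. In Schmitz's classification~\cite{Sch16}, termination is
\textsc{Tower}-complete when the number of channels is unrestricted. The
fair termination problem that corresponds to Safety Metric Temporal
Logic is harder, being \textsc{Ackermann}-complete~\cite{LOW16}.

Bounding runs by induction on the number of storage devices that matter
is a familiar device, going back at least to Rackoff~\cite{Rac78}. For
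counters with incrementing errors, termination-like problems have been
analysed by Lazi\'c~\cite{Laz11}, through an inductive counting argument
that shares techniques with~\cite{BMOSW08}, and by
Hampson~\cite{Ham19}. As we recall it, Hampson's induction is on the
number of counters tested in an interval of the run, which is the
counter analogue of our parameter.

Our lower bound is a variant of the one in~\cite{BMOSW08}, which adapts
the yardstick method of Stockmeyer and Meyer~\cite{SM73}. We store a
Turing machine tape at the top level, and observe that with occurrence
tests one channel per level is enough. We know of no earlier matching
bounds for a fixed number of channels.

\section{Definitions}

We use the model of~\cite{BMOSW08}, with its lazy semantics for
insertions. A machine $\mathcal S=(Q,\init,\Sigma,C,\Delta)$ has finite
sets $Q$ of states and $C$ of channels, an initial state $\init$, a
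finite non-empty alphabet $\Sigma$, and a set $\Delta$ of transitions
$(q,l,q')$. A \emph{configuration} $(q,U)$ consists of a state and a
word $U(c)\in\Sigma^*$ for each channel $c$. A \emph{step} follows a
transition from $q$ to $q'$ and acts on a single channel, as prescribed
by the label $l$:
\begin{itemize}
\item[(1)] $c!a$ appends the letter $a$ to $U(c)$.
\item[(2)] $c?a$ is either \emph{genuine} or \emph{spurious}. A genuine
  read requires $U(c)$ to begin with $a$, and removes that letter. A
  spurious read is always possible and leaves $U(c)$ unchanged; it
  models the insertion of $a$ just before the read.
\item[(3)] $c{=}\emptyset$ requires $U(c)$ to be empty, and leaves it
  unchanged.
\item[(4)] $a{\notin}c$ requires that $a$ does not occur in $U(c)$, and
  leaves $U(c)$ unchanged.
\end{itemize}
Such a machine is an \emph{ICMOT} (insertion channel machine with
occurrence testing). It is an \emph{ICMET} (with emptiness testing) if
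it has no label of type~(4).

A \emph{run} is a sequence of consecutive steps which, unless stated
otherwise, starts in state $\init$ with all channels empty. The machine
\emph{terminates} if it has no infinite run. A \emph{segment} is a
finite contiguous part of a run, and its \emph{length} is its number of
steps.

Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The class
$j$-EXPSPACE consists of the problems decidable in space $\exp_j(p(n))$
for some polynomial $p$; thus $0$-EXPSPACE is PSPACE. We write
$2{\Uparrow}j$ for $\exp_j(1)$. Hardness refers to polynomial-time
reductions.

\section{Termination is $(k-1)$-EXPSPACE-Hard}
\label{sec:lower}

The idea is to use a counter to read exactly as many letters as a
channel holds. If the channel is empty afterwards, none of the reads was
spurious. The letters read can in turn represent an exponentially larger
counter.

\begin{theorem}
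\label{thm:lower}
For every $k\geq1$, termination is $(k-1)$-EXPSPACE-hard for ICMETs with
$2k$ channels and for ICMOTs with $k$ channels. With no restriction on
the number of channels it is non-elementary for both classes: for some
$\varepsilon>0$, it cannot be decided in time
$2{\Uparrow}\lfloor\varepsilon\log n\rfloor$ on machines of size $n$.
\end{theorem}

\begin{proof}
Let $L$ be in $(k-1)$-EXPSPACE. Take a deterministic one-tape Turing
machine $\mathcal M$ that halts on inputs $z\in L$ and runs forever on
the others, and whose configurations on input $z$ are words of length
$\exp_{k-1}(r)$ over a fixed alphabet $\Gamma\supseteq\{0,1\}$, where
$r>|z|$ is polynomial in $|z|$. As usual, a fixed finite automaton
$\mathcal A$ over $\Gamma\times\Gamma$, reading a configuration in
parallel with a word of the same length, checks that the word is its
successor. Put $\ell_i=\exp_{i-1}(r)$.

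We build an ICMET with \emph{registers} $1,\dots,k$. Each register is a
pair of channels, its \emph{source} and its \emph{target}, and a control
bit records which is which. Register $i$ is \emph{clean} if its source
holds a word of length $\ell_i$ and its target is empty. Register $k$
stores a configuration of $\mathcal M$. For $1\leq i<k$, register $i$
stores \emph{counter} $i$ in binary, least significant bit first.
Counter $0$ is a counter modulo $r$ kept in the finite control. Thus
counter $i-1$ counts modulo $\ell_i$.

The procedure $\Tick_i$ increments counter $i$ and returns true if the
counter wraps round to zero. The finite control performs $\Tick_0$
directly. The remaining procedures have the following form.
\begin{center}
\begin{tabular}{l}
\textbf{Procedure} $\Sweep_i$ (on register $i$)\\
\quad\textbf{repeat} read some $a$ from the source; write some $a'$ to the target\\
\quad\textbf{until} $\Tick_{i-1}$\\
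\quad test that the source is empty\\
\quad exchange the roles of source and target
\end{tabular}
\end{center}
For $i<k$, the letters are bits, $a'$ is computed from $a$ and a carry
bit that starts at $1$, and the final carry is returned. This is
$\Tick_i$. For $i=k$, the letter $a'$ is guessed, the pairs $(a,a')$ are
fed to $\mathcal A$, and the procedure blocks unless $\mathcal A$
accepts at the end.

Suppose that $\Sweep_i$ is called with registers $1,\dots,i$ clean and
counters $0,\dots,i-1$ at zero. We claim that every execution is finite,
that an execution which returns has made only genuine reads and restores
these conditions, and that genuine reads never cause an emptiness test
to fail. By induction on $i$, the calls to $\Tick_{i-1}$ count correctly
or block. So, unless it blocks, the loop runs exactly $\ell_i$ times and
leaves counter $i-1$ at zero. The source starts with $\ell_i$ letters
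and receives none, so the test succeeds if and only if all $\ell_i$
reads were genuine. In that case they spelled the stored word, and the
target holds the $\ell_i$ letters written. This proves the claim.

The main program first fills the sources of registers $1,\dots,k$, in
this order, with zeros for $i<k$ and with the initial configuration of
$\mathcal M$ for $i=k$. It writes one letter at a time to register $i$,
calls $\Tick_{i-1}$ after each, and stops when that call returns true.
It then calls $\Sweep_k$ forever. By the claim, the ICMET has an
infinite run if and only if $\mathcal M$ runs forever on $z$. Its
control stores counter $0$, a position in $z$, and $O(1)$ bits per
register, including return addresses. It can therefore be constructed in
time $2^{O(k)}r^{O(1)}$, which is polynomial for fixed $k$.

With occurrence tests, one channel over $\Gamma\times\{0,1\}$ implements
a register. It holds the source, tagged with the control bit, followed
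by the target, tagged with the other bit. This layout is maintained
because the source is written only while the target is empty, and the
roles are exchanged only while the source is empty. To test that the
source is empty, test for the absence of each letter carrying its tag.

Finally, by the space hierarchy theorem, some language is decidable in
space $2{\Uparrow}|z|$ but not in space $O(2{\Uparrow}(|z|-1))$. Apply
the construction to it with $k=|z|+1$ and $r=|z|+2$. The resulting ICMET
has size $n\leq2^{d|z|}$ for a constant $d$, and the last assertion
follows with $\varepsilon=1/(2d)$.
\end{proof}

\section{Termination is in $(k-1)$-EXPSPACE}
\label{sec:upper}

We come to the main result, which contains the $(k+1)$-EXPSPACE bound
of~\cite{BMOSW08}.

\begin{theorem}
\label{thm:upper}
Termination of ICMOTs, and hence of ICMETs, is primitive recursive. For
machines with at most $k$ channels, where $k\geq1$, it is in
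$(k-1)$-EXPSPACE.
\end{theorem}

Fix an ICMOT $\mathcal S=(Q,\init,\Sigma,C,\Delta)$ with $k$ channels,
and let $s=|\Sigma|+1$. A step \emph{tests $a$ on $c$} if its label is
$a{\notin}c$ or $c{=}\emptyset$. A test is thus enabled exactly when the
letters it tests are absent from the channel. Channel $c$ is
\emph{active} in a segment if, for some letter $a$, the segment both
writes $a$ to $c$ and tests $a$ on $c$, in either order. A channel that
is inactive in a segment is inactive in all its subsegments.

Our first lemma says that inactive channels cannot prevent a cycle from
being repeated.

\begin{lemma}
\label{lem:loop}
If a segment of positive length leads from $(q,U)$ to $(q,V)$, and
$U(c)=V(c)$ for every channel $c$ active in it, then $\mathcal S$ has an
infinite run.
\end{lemma}

\begin{proof}
From $(q,V)$, repeat the transitions of the segment forever. We check
that each channel allows this. On an active channel, make each read
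genuine or spurious as it was in the segment; the channel then goes
through the same contents in every round. On an inactive channel $c$,
make every read spurious, so that only a test could fail. If the segment
tests $a$ on $c$, then $a$ was absent from $c$ at that moment, and the
segment never writes $a$ to $c$. So $a$ stays absent forever.
\end{proof}

The second says that a long channel has recently been inactive.

\begin{lemma}
\label{lem:long}
If a segment of length $sm$ ends with more than $sm$ letters in channel
$c$, then $c$ is inactive in some subsegment of length $m$.
\end{lemma}

\begin{proof}
Some letter in $c$ at the end was written before the segment began. As
$c$ is fifo, nothing written to $c$ during the segment has been removed.
Hence, once the segment has written $a$ to $c$, it never again tests $a$
on $c$. Cut the segment into $s$ blocks of length $m$. A letter $a$ can
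be both written and tested on $c$ only in the block containing the first
$c!a$: earlier blocks do not write it, and later blocks do not test it.
So $c$ is active in at most $|\Sigma|=s-1$ blocks.
\end{proof}

Now define bounds $b_i$ for channels and $m_i$ for segments by
\[
b_0=0,\qquad m_i=b_i+|Q|\,s^{\,i b_i},\qquad b_{i+1}=s\,m_i .
\]

\begin{lemma}
\label{lem:main}
If $\mathcal S$ terminates, then no segment of length $m_i$ has at most
$i$ active channels.
\end{lemma}

\begin{proof}
We use induction on $i\geq0$. Suppose that
$\sigma_0\to\dots\to\sigma_{m_i}$ is a segment whose set $D$ of active
channels has size at most $i$.

For $b_i\leq t\leq m_i$, every channel $c\in D$ holds at most $b_i$
letters in $\sigma_t$. This is vacuous for $i=0$. If it failed for some
$i>0$, then Lemma~\ref{lem:long}, applied to the $b_i=sm_{i-1}$ steps
leading to $\sigma_t$, would give a segment of length $m_{i-1}$ whose
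active channels lie in $D\setminus\{c\}$, contrary to the induction
hypothesis.

There are at most $s^{b_i}$ words of length at most $b_i$ over $\Sigma$.
So two of the $|Q|s^{ib_i}+1$ configurations
$\sigma_{b_i},\dots,\sigma_{m_i}$ agree on the state and on all channels
in $D$. Lemma~\ref{lem:loop}, applied to the segment between them, gives
an infinite run, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\mathcal S$ terminates. By Lemma~\ref{lem:main}, it has no
run of length $m_k$. Nor does any run put more than $b_k$ letters in a
channel. Indeed, that takes more than $b_k=sm_{k-1}$ steps, and by
Lemma~\ref{lem:long} the last $b_k$ of them would contain a segment of
length $m_{k-1}$ with at most $k-1$ active channels.

Thus $\mathcal S$ has an infinite run if and only if some run reaches
length $m_k$ or puts more than $b_k$ letters in a channel. To decide
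this, guess a run step by step, keeping only the current configuration
and a step counter, and accept as soon as either event occurs.

It remains to estimate the space used. Let $n\geq\max(|Q|,s,k)$ be the
size of $\mathcal S$, and put $x_i=4n^2b_i$. Then $x_1\leq4n^4$. For
$1\leq i\leq k$ we have $n,b_i\geq2$, so that
\[
m_i\leq b_{i+1}\leq n^{3+nb_i}\leq2^{2n^2b_i},
\qquad\text{and hence}\qquad x_{i+1}\leq2^{x_i}.
\]
The configuration and the counter therefore fit in $O(x_k)$ bits, where
$x_k\leq\exp_{k-1}(4n^4)$. Savitch's theorem gives a deterministic
algorithm using space $O(\exp_{k-1}(4n^4)^2)$. For fixed $k$ this is a
$(k-1)$-EXPSPACE bound. The algorithm is uniform in $k\leq n$, so the
unrestricted problem is primitive recursive.
\end{proof}

Combining Theorems~\ref{thm:lower} and~\ref{thm:upper} gives the exact
complexity for ICMOTs. It also settles \emph{structural termination},
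which asks that there be no infinite run from $\init$ whatever the
channels initially contain.

\begin{corollary}
For every $k\geq1$, termination and structural termination of ICMOTs
with $k$ channels are $(k-1)$-EXPSPACE-complete. With no restriction on
the number of channels, both problems are primitive recursive and
non-elementary, for ICMOTs and for ICMETs.
\end{corollary}

\begin{proof}
It suffices to see that the two problems coincide. A run from
$(\init,U)$ can be copied from empty channels by making spurious those
reads that remove a letter of the initial contents. Each channel then
always holds a suffix of what it held in the original run, so all tests
still succeed.
\end{proof}

\section{Conclusion}

Termination under insertion errors is primitive recursive because a
channel can grow long only by being inactive, and an inactive channel
cannot stop a cycle from repeating. Counting active channels turns these
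two facts into an induction that costs one exponential per channel.

For ICMOTs this cost is exact. In particular, by the space hierarchy
theorem, no polynomial-time translation from $k+1$ channels to $k$
preserves termination. For ICMETs with $k\geq2$ channels a gap remains:
termination is hard for $(\lfloor k/2\rfloor-1)$-EXPSPACE and belongs to
$(k-1)$-EXPSPACE, and we have not determined its exact level.

\end{document}
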